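# Conductive transmission eigenfunctions vanish at all edges and vertices, with no regularity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conductive transmission eigenfunctions are known to vanish at certain corners in dimensions two and three, provided they are Hölder continuous or can be approximated fast enough by Herglotz waves. We remove this hypothesis. In every dimension, every $H^1$ eigenfunction vanishes at every edge and vertex of a curvilinear Lipschitz polyhedron, convex or not, and at every singular point of a convex domain. The coefficients need only be bounded, with the conductive parameter bounded away from zero. We find the optimal order of vanishing, and we show that the statement fails for certain re-entrant circular cones. As an application, in dimension at least three, one plane wave determines a convex polyhedral conductive scatterer, with no assumption on the total field.

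## 1. Introduction

### 1.1. The problem

Let $n\ge2$ and let $\varphi:\mathbb R^{n-1}\to\mathbb R$ be $L$-Lipschitz with $\varphi(0)=0$. Put
$$Q_r=\{|x'|<r,\ |x_n|<(L+1)r\},\quad \Omega_r=Q_r\cap\{x_n>\varphi(x')\},\quad \Gamma_r=Q_r\cap\{x_n=\varphi(x')\}.$$
Every Lipschitz domain has this form near each boundary point. Let $\nu$ be the outer unit normal. We study complex-valued weak solutions $v,w\in H^1(\Omega_R)$ of
$$\Delta v+k^2v=0,\quad \Delta w+k^2qw=0\ \text{ in }\Omega_R,\qquad w=v,\quad \partial_\nu w=\partial_\nu v+\eta v\ \text{ on }\Gamma_R. \tag{T}$$
This covers both full-data and partial-data conductive transmission eigenfunctions. Our only assumption on the coefficients is
$$q\in L^\infty(\Omega_R),\qquad \eta,\ 1/\eta\in L^\infty(\Gamma_R). \tag{1.1}$$
The condition on $\eta$ holds for small $R$ if $\eta$ is continuous and $\eta(0)\ne0$.

### 1.2. Previous results

Vanishing at corners was discovered by Blåsten and Liu [2] in the case $\eta\equiv0$. For Hölder continuous $\eta$ with $\eta(0)\ne0$, the best results I know are the following.

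* Diao, Cao and Liu [8] and Deng, Duan and Liu [7] treat planar corners and edges in $\mathbb R^3$.
* Diao, Fei and Liu [9, Theorems 3.1, 3.2, 4.1–4.3] treat convex planar corners, convex circular cones in $\mathbb R^3$ and cuboid vertices, for $q\in H^2$. They treat other convex polyhedral vertices only when $\eta\equiv0$.

All of these results assume that $v$ is Hölder continuous, or that it has Herglotz approximations with prescribed rates. It is suggested in [7] that non-vanishing eigenfunctions should be sought among those with regularity between $H^1$ and $C^\alpha$.

For the scattering problem, [9] proves uniqueness from one measurement for cuboids when $\eta\ne0$, assuming that the total field has no zeros. In the plane, [10] shows that a convex corner whose angle is an irrational multiple of $\pi$ scatters every wave, for constant $\eta\ne0$ and $q\in H^2$. Non-scattering results such as [4, 16, 18] concern other transmission conditions, and functions $v$ that solve the Helmholtz equation across the boundary.

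### 1.3. New results

We say that **condition (G)** holds if one of the following is true.

* **(G1)** $\Omega_R$ is convex. In this case put $\kappa=0$.
* **(G2)** There are a compact set $\Sigma$ with $\mathcal H^{n-2}(\Sigma)<\infty$ and a constant $\kappa\ge0$ such that $\Gamma_R\setminus\Sigma$ is a $C^2$ hypersurface with mean curvature $H=\operatorname{div}_\Gamma\nu\ge-\kappa$.

Condition (G2) places no restriction on the angles along $\Sigma$. It holds for every Lipschitz polyhedron whose faces are $C^2$ with bounded curvature.

We measure non-flatness by the Jones number
$$\beta(r)^2=\inf_{\Pi}\ r^{-n-1}\int_{\Gamma_r}\operatorname{dist}(x,\Pi)^2\,d\sigma ,$$
where $\Pi$ ranges over affine hyperplanes. Note that $\beta\le C(n,L)$.

**Theorem 1.** *Assume (1.1) and (G). For every $H^1$ solution of (T), we have $w-v\in H^2\cap W^{1,\infty}(\Omega_{R/2})$. Moreover, for $0<r\le R/2$,*
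$$\sup_{\Omega_r}\,(|v|+|w|)\le C\exp\Big(-c\int_r^R\beta(t)^2\,\frac{dt}{t}\Big)\big(\|v\|_{L^2(\Omega_R)}+\|w\|_{L^2(\Omega_R)}\big).$$
*Here $c=c(n,L)>0$, and $C$ depends only on $n,L,R,\kappa,k$ and the bounds in (1.1).*

By a *polyhedron* we mean a bounded Lipschitz domain whose boundary is a finite union of convex $(n-1)$-dimensional polytopes, its faces. Its *skeleton* $S$ is the set of points lying on two non-coplanar faces.

**Corollary 2.** *If (T) and (1.1) hold on a polyhedron and its whole boundary, then $|v|+|w|\le C\operatorname{dist}(\cdot,S)^\delta$ for some $\delta>0$.*

Suppose that $\varphi(rx')/r\to\varphi_0(x')$ locally uniformly as $r\to0$. We then call $K=\{x_n>\varphi_0(x')\}$ the *tangent cone*. Let $\Lambda(K)$ be the discrete set of $\lambda>0$ such that $\lambda(\lambda+n-2)$ is a Dirichlet eigenvalue of $K\cap\mathbb S^{n-1}$. These numbers are the degrees of the nonzero homogeneous functions $Z\in H^1_{\rm loc}(\mathbb R^n)$ that are harmonic in $K$ and vanish outside $K$.

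Let $\lambda_1=\min\Lambda(K)$. Let $\mu$ be the least degree greater than $1$ for which such a $Z$ can be chosen locally Lipschitz, with $\mu=\infty$ if there is none. Define
$$\alpha(K)=\min\{\lambda_1,\ \mu-1\}>0 .$$

**Theorem 3 (optimal order).** *Assume (1.1) and (G), and that the tangent cone $K$ exists and is not a half-space. Then every $H^1$ solution of (T) satisfies*
$$|v(x)|+|w(x)|=O(|x|^{\alpha})\quad\text{as }x\to0,\qquad\text{for every }\alpha<\alpha(K).$$
*If $K$ itself satisfies (G), then $\alpha(K)$ cannot be replaced by a larger number.*

The main examples are:

| Tangent cone | $\alpha(K)$ |
|---|---|
| convex, not a half-space | $\lambda_1-1$ |
| corner or edge of angle $\omega<\pi$ | $\pi/\omega-1$ |
| corner or edge of angle $\pi<\omega<2\pi$ | $2\pi/\omega-1$ |
| cuboid vertex in $\mathbb R^3$ | $2$ |

Without (G), the spectrum of the cone decides whether vanishing holds.

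**Theorem 4.**

*(a) Assume (1.1) and that the tangent cone $K$ exists. If $\Lambda(K)\cap[2-\frac n2,1]=\emptyset$, then there is $\delta>0$ such that every $H^1$ solution of (T) satisfies*
$$r^{-n}\int_{\Omega_r}(|v|^2+|w|^2)=O(r^\delta).$$
*For bounded $v$ it suffices that $1\notin\Lambda(K)$.*

*(b) Suppose that $\partial K\setminus\{0\}$ is smooth and that $\lambda\in\Lambda(K)\cap(2-\frac n2,1]$. Then there is an $H^1$ solution of (T) on $\Omega_R=K\cap Q_R$, with coefficients satisfying (1.1), such that the mean of $|v|$ over $\Omega_r$ is comparable to $r^{\lambda-1}$ as $r\to0$. For circular cones, $q$ and $\eta$ can be taken constant.*

Consider a circular cone in $\mathbb R^3$ of half-aperture $\vartheta$. Then $\lambda_1$ decreases with $\vartheta$. It equals $1$ at $\pi/2$, and it equals $1/2$ at the root $\vartheta_*\approx130.7^\circ$ of the Legendre function $P_{1/2}(\cos\vartheta)$. All other exponents exceed $1$, by comparison with the whole sphere. So all solutions vanish at the vertex if $\vartheta<\pi/2$ or $\vartheta>\vartheta_*$, while some are unbounded if $\pi/2<\vartheta<\vartheta_*$. In particular, the curvature bound in (G2) cannot be dropped.

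Finally, consider scattering at a wave number $k>0$. Let $\Omega$ be a bounded Lipschitz domain with connected exterior, and let $q,\eta$ be bounded. The incident wave $u^i$ is an entire solution of the Helmholtz equation. The total field $U\in H^1_{\rm loc}(\mathbb R^n)$ solves $\Delta U+k^2qU=0$ in $\Omega$ and the Helmholtz equation outside. On $\partial\Omega$ it satisfies $\partial_\nu U^{\rm int}=\partial_\nu U^{\rm ext}+\eta U$, and $U-u^i$ is outgoing.

**Theorem 5.**

*(a) Suppose that at some boundary point, near which $1/\eta$ is bounded, $\Omega$ has a tangent cone $K$ with $\Lambda(K)\cap\mathbb N=\emptyset$. Then every nonzero incident wave has a nonzero far-field pattern. This applies in all dimensions to curved corners and edges, convex or not, of angle $\omega\notin\pi\mathbb Q$.*

*(b) Let $n\ge3$. Suppose that two polyhedral scatterers with $q_i,\eta_i,1/\eta_i\in L^\infty$ have the same far-field pattern for one plane wave. Then they have the same convex hull. If they are convex, they coincide.*

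The case $\eta\equiv0$, the endpoint $\alpha=\alpha(K)$ and the aperture $\vartheta_*$ are not treated here.

### 1.4. Method

Put $u=w-v$. The transmission condition says that $|\partial_\nu u|$ is dominated by the trace of an $H^1$ function. The main observation is that this makes edges and vertices removable in Bochner's inequality for $u$, even when they are re-entrant. Then $|\nabla u|^2$ is a subsolution of a Neumann problem, and its supremum must drop at every non-flat scale.

The integral identity we start from is classical [13, Chapter 3], as is its use for gradient bounds in convex domains (compare [17]). The decay step is modelled on Cheeger–Colding Hessian estimates. An analogous vanishing of gradients at singular points of RCD spaces is proved in [6]. Section 5 combines Kondrat'ev's exponents with the classical device of Pólya peaks.

## 2. Preliminaries

After a dilation we may take $R=1$. For some constant $A$,
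$$|\Delta u|+|\Delta v|\le A(|u|+|v|)\ \text{ in }\Omega_1,\qquad u=0,\quad A^{-1}|v|\le|\partial_\nu u|\le A|v|\ \text{ on }\Gamma_1. \tag{2.1}$$
For $r\le1$, the pair $(u(r\cdot)/r,\ v(r\cdot))$ satisfies (2.1) on the dilated domain. The constants $A$ and $L$ are unchanged, and $\kappa$ becomes $\kappa r$.

In this section $0<s<t\le1$ and $D=\Omega_t$. Constants depend only on $n,L,s,t$ and the exponents. We use five standard facts.

**(F1)** [5] For $g\in L^2(\partial D)$ there is a unique harmonic function $\mathcal Pg$ with nontangential limit $g$ and nontangential maximal function in $L^2(\partial D)$. The operator $\mathcal P$ preserves positivity and is bounded from $L^p(\partial D)$ to $L^p(D)$ for $2\le p\le\infty$. If $g$ is the trace of an $H^1$ function, then $\mathcal Pg$ is the variational solution, so $\mathcal Pg\in H^1(D)$.

**(F2)** [15, 20] If $g\in H^1(\partial D)$, the nontangential maximal function of $\nabla\mathcal Pg$ has $L^2$ norm at most $C\|g\|_{H^1(\partial D)}$. The gradient has nontangential limits a.e. Their tangential part is the tangential gradient of $g$, and their normal part is the weak normal derivative of $\mathcal Pg$.

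**(F3)** Let $W\in H^1(D)$ be real, and suppose that
$$\int_D\nabla W\cdot\nabla\zeta\le\int_D(F\cdot\nabla\zeta+g\zeta)\qquad\text{for all }0\le\zeta\in C_c^\infty(Q_t).$$
Put $E=\|F\|_{L^{2n}(D)}+\|g\|_{L^n(D)}$. Then $\sup_{\Omega_s}W\le C(\|W\|_{L^2(D)}+E)$. If $W\le M$ in $D$, then also
$$\int_{\Omega_s}(M-W)\le C\big(M-\sup_{\Omega_s}W+E\big).$$
These are the local maximum principle and the weak Harnack inequality [12, Theorems 8.17, 8.18]. One applies them on a chain of balls, after flattening by $x\mapsto(x',x_n-\varphi(x'))$ and reflecting evenly.

**(F4)** There is $\rho\in C^\infty(D)$, comparable to $\operatorname{dist}(\cdot,\partial D)$, with $|\nabla\rho|+\rho|D^2\rho|\le C$ [19, Chapter VI]. Also, $\inf_{a\in\mathbb R}\int_D|g-a|^2\le C\int_D\rho^2|\nabla g|^2$ for $g\in H^1(D)$ [3].

**(F5)** If $\Sigma$ is compact and $\mathcal H^{n-2}(\Sigma)<\infty$, then $\Sigma$ has zero capacity. Hence $C_c^\infty(\mathbb R^n\setminus\Sigma)$ is dense in $H^1(\mathbb R^n)$ [14, Chapter 2].

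Let $z\in H^1_0(D)$ with $\Delta z\in L^2(D)$. Let $N\in H^2_{\rm loc}(\mathbb R^n)$ be the Newtonian potential with $\Delta N=1_D\Delta z$. Then $z-N=-\mathcal PN$ and $N|_{\partial D}\in H^1(\partial D)$. By (F2) and the uniqueness in (F1),
$$\|\partial_\nu z\|_{L^2(\partial D)}\le C\|\Delta z\|_{L^2(D)},\qquad \nabla z=\nabla N+\mathcal P(\nu\,\partial_\nu z-\nabla N). \tag{2.2}$$

**Lemma 6.** *Let $z\in H^1(\Omega_t)$ with $\Delta z\in L^2$. Let $2\le p\le \tilde p\le\infty$ with $1/p-1/\tilde p<2/n$.*

*(a) We can write $z=h+y$, where $h\in H^1(\Omega_t)$ is harmonic, $h=0$ on $\Gamma_s$, and*
$$\|y\|_{L^{\tilde p}(\Omega_t)}\le C\big(\|z\|_{L^{\tilde p}(\Gamma_t)}+\|\Delta z\|_{L^p(\Omega_t)}\big).$$

*(b)* $\|z\|_{L^{\tilde p}(\Omega_s)}\le C\big(\|z\|_{L^2(\Omega_t)}+\|z\|_{L^{\tilde p}(\Gamma_t)}+\|\Delta z\|_{L^p(\Omega_t)}\big)$.

*(c) If $z=0$ on $\Gamma_t$, then*
$$\|\nabla z\|_{L^2(\Omega_s)}+\|\partial_\nu z\|_{L^2(\Gamma_s)}\le C\big(\|z\|_{L^2(\Omega_t)}+\|\Delta z\|_{L^2(\Omega_t)}\big).$$

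*(d) If $t=1$ and $z$ is real and bounded, then for some $\theta_0=\theta_0(n,L)\in(0,1)$,*
$$\sup_{\Omega_{1/2}}|z|\le\theta_0\sup_{\Omega_1}|z|+\|z\|_{L^\infty(\Gamma_1)}+C\|\Delta z\|_{L^\infty(\Omega_1)}.$$

*Proof.* Take $\chi\in C_c^\infty(Q_t)$ with $\chi=1$ on $Q_s$.

(a) Let $y=z_1+\mathcal P(\chi z)$, where $z_1\in H^1_0(D)$ and $\Delta z_1=\Delta z$. The Green function of $D$ is at most $C|x-\xi|^{2-n}$, with the usual logarithmic bound if $n=2$. Apply Young's inequality and (F1).

(b) Apply (a) with a radius between $s$ and $t$. The zero extension of $|h|$ is subharmonic in the corresponding cylinder, so it is locally bounded by its $L^2$ norm.

(c) Combine Caccioppoli's inequality with (2.2) for $\chi z$.

(d) Let $y$ be the zero extension of $(\pm z-\|z\|_{L^\infty(\Gamma_1)})^+$. Then $\Delta y\ge-\|\Delta z\|_\infty$ in $Q_1$, and $y$ vanishes on a fixed fraction of $Q_{1/2}$. Apply the interior weak Harnack inequality to $\sup_{Q_1}y-y$. ∎

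## 3. Bochner's inequality across edges and vertices

Throughout this section, (G) holds and $u\in H^1(\Omega_1)$ is **real**, with $f=\Delta u\in L^2(\Omega_1)$ and $u=0$ on $\Gamma_1$. In case (G2) we also assume
$$|\partial_\nu u|\le g\ \text{ on }\Gamma_1\qquad\text{for some }0\le g\in H^1(\Omega_1). \tag{3.1}$$
The real and imaginary parts of the function $u$ in (2.1) satisfy (3.1) with $g=A|v|$.

Put $W=|\nabla u|^2$ and $X=D^2u\,\nabla u-f\nabla u$. We consider the inequality
$$\int_{\Omega_1}\big(|D^2u|^2\zeta+X\cdot\nabla\zeta\big)\le\int_{\Omega_1}f^2\zeta+\kappa\int_{\Gamma_1}(\partial_\nu u)^2\zeta . \tag{B}$$

**Lemma 7.** *Let $O\subset Q_1$ be open, and suppose $u\in H^2(\Omega_1\cap O')$ for all open $O'\Subset O$. Suppose that $|\nabla u|\le G$ in $\Omega_1\cap O$ for some $G\in H^1(\mathbb R^n)$, and that (B) holds for all $0\le\zeta\in C_c^\infty(O)$. Then (B) holds for every $0\le\zeta\in H^1\cap L^\infty$ with compact support in $O$ and $G\nabla\zeta\in L^2$.*

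*Proof.* We use the Friedrichs–DiPerna–Lions commutator argument [11]. Let $\phi_\varepsilon$ be a standard mollifier and $\zeta_\varepsilon=\zeta*\phi_\varepsilon$. Then
$$G\nabla\zeta_\varepsilon-(G\nabla\zeta)*\phi_\varepsilon=\int\big(G(x)-G(y)\big)\zeta(y)\nabla\phi_\varepsilon(x-y)\,dy+(\zeta\nabla G)*\phi_\varepsilon .$$
This expression is linear in $G$, and the right side has $L^2$ norm at most $C\|\zeta\|_\infty\|\nabla G\|_2$. The left side tends to $0$ in $L^2$ when $G\in C_c^\infty$. By density it does so for every $G\in H^1$.

Thus $G\nabla\zeta_\varepsilon\to G\nabla\zeta$ in $L^2$. Since $|X|\le(|D^2u|+|f|)G$, the term containing $X$ converges. The other terms converge along a subsequence by dominated convergence. ∎

**Proposition 8.** *We have $u\in H^2(\Omega_s)$ for every $s<1$, and (B) holds for all $0\le\zeta\in C_c^\infty(Q_1)$.*

*Proof.* **Step 1: smooth boundary.** Near a $C^2$ piece of the boundary, $u$ is in $H^2$. There it is a local $H^2$ limit of $C^2$ functions vanishing on the boundary, as one sees by flattening, reflecting oddly and mollifying.

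For such functions, $\operatorname{div}X=|D^2u|^2-(\Delta u)^2$ in distributions. On the boundary, $\nabla u=u_\nu\nu$ and $\Delta u=u_{\nu\nu}+Hu_\nu$, so $X\cdot\nu=-Hu_\nu^2$. The divergence theorem and a partition of unity give (B) whenever $\zeta\ge0$ is smooth and its support meets only $C^2$ boundary with $H\ge-\kappa$.

Now fix $t<1$. Put $z=\chi u\in H^1_0(\Omega_1)$, where $\chi\in C_c^\infty(Q_1)$, $0\le\chi\le1$ and $\chi=1$ on $Q_t$.

**Step 2: case (G1).** Exhaust $\Omega_1$ by increasing smooth convex domains $D_j$. Solve $\Delta z_j=\Delta z$ with $z_j\in H^1_0(D_j)$. By Step 1, $z_j$ satisfies (B) on $D_j$ with $\kappa=0$, for every smooth $\zeta\ge0$. Taking $\zeta=1$ bounds $\|D^2z_j\|_{L^2(D_j)}$.

The zero extensions of $z_j$ converge to $z$ in $H^1$, so $1_{D_j}D^2z_j\rightharpoonup D^2z$ in $L^2(\Omega_1)$. By weak lower semicontinuity, (B) holds for $z$. It therefore holds for $u$ when $\operatorname{supp}\zeta\subset Q_t$.

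**Step 3: case (G2).** By (2.2), (3.1) and the positivity of $\mathcal P$,
$$|\nabla u|\le|\nabla N|+\mathcal P(g+|\nabla N|)\qquad\text{in }\Omega_t .$$
By (F1), the right side belongs to $H^1(\Omega_1)$. So there is $0\le G\in H^1(\mathbb R^n)$ with $G\ge|\nabla u|$ in $\Omega_t$ and $G\ge1$ in $Q_1$.

By (F5) and truncation, there are $G_j\to G$ in $H^1$ and a.e., compactly supported off $\Sigma$, with $0\le G_j\le G$. On $Q_1$ put $\chi_j=G_j/G$. Then $0\le\chi_j\le1$, $\chi_j\to1$ a.e., and
$$G\nabla\chi_j=\nabla G_j-\chi_j\nabla G\longrightarrow0\qquad\text{in }L^2(Q_1). \tag{3.2}$$

Let $0\le\psi\in C_c^\infty(Q_t)$. By Step 1 and Lemma 7 with $O=Q_t\setminus\Sigma$, we may take $\zeta=\psi^2\chi_j^2$ in (B). Cauchy's inequality gives
$$\int_{\Omega_1}|D^2u|^2\psi^2\chi_j^2\le C\int_{\Omega_1}\big(f^2\psi^2+G^2|\nabla(\psi\chi_j)|^2\big)+2\kappa\int_{\Gamma_1}g^2\psi^2 .$$
By (3.2) the right side is bounded in $j$. Fatou's lemma gives $\psi D^2u\in L^2$.

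Finally, take $\zeta=\psi\chi_j$ in (B), and use $\chi_j\le1$ on the right side. The term $\int\psi X\cdot\nabla\chi_j$ is at most $\|\psi(|D^2u|+|f|)\|_2\|G\nabla\chi_j\|_2$ in absolute value, so it tends to $0$. In the limit we obtain (B) for $\psi$. ∎

We now know that $W=(\partial_\nu u)^2$ on $\Gamma_1$. Put
$$\widetilde W(x')=W(x',\varphi(x'))\sqrt{1+|\nabla\varphi(x')|^2}.$$
Then $\int_{\Gamma_1}W\zeta=-\int_{\Omega_1}\widetilde W\,\partial_n\zeta$, so (B) becomes
$$\int_{\Omega_1}\Big(|D^2u|^2\zeta+\tfrac12\nabla W\cdot\nabla\zeta\Big)\le\int_{\Omega_1}\big(f^2\zeta+F\cdot\nabla\zeta\big),\qquad F=f\nabla u-\kappa\widetilde We_n . \tag{3.3}$$

**Proposition 9.** *Let $\theta=n/(n-1)$, $2\le p<\infty$ and $0<s<t<1$. Then*
$$\|\nabla u\|_{L^{\theta p}(\Omega_s)}+\|\nabla u\|_{L^{\theta p}(\Gamma_s)}\le C\big(\|u\|_{L^2(\Omega_t)}+\|f\|_{L^p(\Omega_t)}\big), \tag{3.4}$$
$$\|\nabla u\|_{L^\infty(\Omega_s)}\le C\big(\|u\|_{L^2(\Omega_t)}+\|f\|_{L^{4n}(\Omega_t)}\big). \tag{3.5}$$
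*The constants depend only on $n,L,s,t,p$ and an upper bound for $\kappa$. They do not depend on $g$ or $\Sigma$.*

*Proof.* By linearity we may assume that the bracket on the right equals $1$. Let $b=(1+W)^{1/2}\in H^1(\Omega_t)$. Then $|\nabla b|\le|D^2u|$ and $X=b\nabla b-f\nabla u$. Extend $b$ to a function in $H^1(\mathbb R^n)$ that is at least $1$ on $Q_t$.

Let $m\ge0$, $T>1$, $b_T=\min(b,T)$ and $\psi\in C_c^\infty(Q_t)$. By Lemma 7 with $G=b$, we may take $\zeta=\psi^2b_T^{2m}$ in (B). The term containing $\nabla b\cdot\nabla b_T$ is nonnegative, and we drop it. Since $|\nabla u|\le b=b_T$ wherever $\nabla b_T\ne0$, Cauchy's inequality gives
$$\int_{\Omega_t}\psi^2b_T^{2m}|\nabla b|^2\le C\int_{\Omega_t}b_T^{2m}\big(\psi^2f^2+b^2|\nabla\psi|^2\big)+2\kappa\int_{\Gamma_t}Y^2,\qquad Y=\psi\, b\,b_T^m .$$
We have $|\nabla Y|\le(1+m)|\psi| b_T^m|\nabla b|+b\,b_T^m|\nabla\psi|$. The boundary term is therefore absorbed by the trace inequality
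$$\int_{\Gamma_t}Y^2\le\varepsilon\int_{\Omega_t}|\nabla Y|^2+C_\varepsilon\int_{\Omega_t}Y^2 .$$
Put $\ell=2m+2$, use Young's inequality, and let $T\to\infty$. For $s'<t'\le t$ we get
$$\|b^{\ell/2}\|_{H^1(\Omega_{s'})}^2\le C\int_{\Omega_{t'}}(|f|^\ell+b^\ell). \tag{3.6}$$

The space $H^1(\Omega_{s'})$ embeds in $L^{2\theta}(\Omega_{s'})$, and its traces lie in $L^{2\theta}(\Gamma_{s'})$. So (3.6) bounds $b$ in $L^{\theta\ell}$ on both sets. Lemma 6(c) gives the initial bound for $b$ in $L^2$. Applying (3.6) finitely many times, with $\ell=\min(2\theta^i,p)$ and shrinking radii, proves (3.4).

Now take $p=4n$. On a smaller cylinder, (3.6) with $\ell=4$ bounds $W$ in $H^1$, and (3.4) bounds $F$ in $L^{2n}$. Then (3.3) and (F3) give (3.5). ∎

**Lemma 10.** *Suppose that $f$ and $\nabla u$ are bounded in $\Omega_1$. Put $M(r)=\sup_{\Omega_r}W$ and*
$$E=\|f\|_\infty M(1)^{1/2}+\|f\|_\infty^2+\kappa M(1).$$
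*Then*
$$\beta(\tfrac12)^2M(1)\le C(n,L)\,\big(M(1)-M(\tfrac12)+E\big).$$

*Proof.* Write $d=M(1)-M(\frac12)+E$ and $D=\Omega_{1/2}$. By (3.3) and (F3),
$$\int_D(M(1)-W)\le Cd. \tag{3.7}$$

Use the Lipschitz test function $\zeta=\rho^2 1_D$ in (3.3), with $\rho$ from (F4). The vector field $\nabla(\rho^2)$ has bounded derivatives and vanishes on $\partial D$. Integration by parts gives
$$\int_D\rho^2|D^2u|^2\le-\tfrac12\int_D(M(1)-W)\,\Delta(\rho^2)+CE\le Cd .$$
By (F4) there is $a\in\mathbb R^n$ with $\int_D|\nabla u-a|^2\le Cd$.

By the Poincaré and trace inequalities, there is $a_0\in\mathbb R$ such that
$$\int_{\Gamma_{1/2}}|u-a\cdot x-a_0|^2\le Cd .$$
Since $u=0$ on $\Gamma_{1/2}$, this yields $|a|^2\beta(\frac12)^2\le Cd$.

On the other hand, (3.7) gives $|D|M(1)\le\int_DW+Cd\le2|D||a|^2+Cd$. Multiply by the bounded quantity $\beta(\frac12)^2$ to conclude. ∎

## 4. Proof of Theorem 1 and Corollary 2

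Let $(u,v)$ satisfy (2.1). We apply Section 3 to the real and imaginary parts of $u$. Write $[z]_r=r^{-n/2}\|z\|_{L^2(\Omega_r)}$.

**Boundedness.** Suppose that $u$ and $v$ are bounded in $L^p(\Omega_t)$ for some $2\le p<\infty$. Then so are $\Delta u$ and $\Delta v$. By (3.4) and the inequality $|v|\le A|\partial_\nu u|$, the trace of $v$ is bounded in $L^{\theta p}(\Gamma_s)$ for $s<t$. By Lemma 6(b), $u$ and $v$ are bounded in $L^{\theta p}$ on a smaller cylinder.

Starting from $p=2$, we reach $p\ge4n$ in finitely many steps. Then (3.5) bounds $\nabla u$ in $L^\infty$, and hence also the trace of $v$. Lemma 6(b) now bounds $v$ in $L^\infty$. Rescaling gives
$$\sup_{\Omega_{r/2}}\big(|v|+|\nabla u|+r^{-1}|u|\big)\le C\big([v]_r+r^{-1}[u]_r\big),\qquad0<r\le1 . \tag{4.1}$$
Together with Proposition 8, this proves the regularity statement.

**Decay of $\nabla u$.** Normalize so that $[u]_1+[v]_1=1$, and put $r_j=2^{-j}$. Let $M_j$ be the supremum over $\Omega_{r_j}$ of $|\nabla\operatorname{Re}u|^2$; the imaginary part is treated in the same way.

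Apply Lemma 10 to $\operatorname{Re}u(r_j\cdot)/r_j$ for $j\ge1$. By (4.1) the error $E$ is at most $Cr_j$. So for every sufficiently small $c_0=c_0(n,L)>0$,
$$M_{j+1}\le\big(1-c_0\beta(r_{j+1})^2\big)M_j+Cr_j .$$
Choose $c_0$ so that $1-c_0\beta^2\ge\max(\theta_0,\frac34)$ at all scales. Put
$$\omega_j=\prod_{i=1}^j\big(1-c_0\beta(r_i)^2\big)^{1/2}.$$
Then $\omega_j^2\ge(3/4)^j$, and therefore $M_{j+1}/\omega_{j+1}^2\le M_j/\omega_j^2+C(2/3)^j$. Hence $|\nabla u|\le C\omega_j$ in $\Omega_{r_j}$.

**Decay of $v$ and $w$.** It follows that $|v|\le C\omega_j$ on $\Gamma_{r_j}$. Let $V_j$ be the supremum over $\Omega_{r_j}$ of $|\operatorname{Re}v|$, or of $|\operatorname{Im}v|$. Lemma 6(d), rescaled, gives
$$V_{j+1}\le\theta_0V_j+C\omega_j+Cr_j^2 .$$
So $V_{j+1}/\omega_{j+1}\le\sqrt{\theta_0}\,V_j/\omega_j+C$, and $V_j\le C\omega_j$. Also $|u|\le Cr_j\le C\omega_j$ in $\Omega_{r_j}$. Thus $|v|+|w|\le C\omega_j$ there.

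Finally, $\beta(t)^2\le2^{n+1}\beta(r_i)^2$ for $r_{i+1}\le t\le r_i$. Hence
$$\omega_j\le C\exp\Big(-c\int_{r_{j+1}}^1\beta(t)^2\,\frac{dt}t\Big).$$
This proves Theorem 1. ∎

*Proof of Corollary 2.* Condition (G2) holds at all boundary points, with $\kappa=0$ and with the same $L$ and $R\le\operatorname{diam}\Omega$. Suppose the origin lies on two non-coplanar faces $F_1,F_2$. By convexity of the faces, $\Gamma_r\supset\tau(F_1\cup F_2)$ with $\tau=r/(2\operatorname{diam}\Omega)$. Therefore
$$\beta(r)^2\ge(2\operatorname{diam}\Omega)^{-n-1}\inf_\Pi\int_{F_1\cup F_2}\operatorname{dist}(x,\Pi)^2\,d\sigma>0 . \tag{4.2}$$
There are finitely many pairs of faces, so this bound is uniform on $S$. Apply Theorem 1 at a nearest point of $S$. Away from $S$, the functions are bounded by Theorem 1 and interior regularity. ∎

## 5. The order of vanishing

In this section the tangent cone $K$ exists, and (G) is assumed only where stated. Define
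$$\operatorname{ord}z=\sup\{s:\ [z]_r=O(r^s)\text{ as }r\to0\}.$$
Define $\operatorname{ord}_\Gamma z$ in the same way, using $r^{-(n-1)/2}\|z\|_{L^2(\Gamma_r)}$.

**Lemma 11.** *Let $z\in H^1(\Omega_1)$ with $\Delta z\in L^2$, and suppose*
$$s:=\operatorname{ord}z<\min\{2+\operatorname{ord}\Delta z,\ \operatorname{ord}_\Gamma z\}.$$
*Then $s\in\Lambda(K)$. More precisely, there are $r_j\to0$ with $[z]_{r_j}\ge r_j^{s+o(1)}$ such that the zero extensions of $z_j=z(r_j\cdot)/[z]_{r_j}$ converge in $L^2_{\rm loc}$ to a nonzero $Z\in H^1_{\rm loc}(\mathbb R^n)$. The limit is harmonic in $K$, zero outside $K$, and homogeneous of degree $s$.*

*If also $z=0$ on $\Gamma_1$, then $\operatorname{ord}_\Gamma\partial_\nu z=s-1$.*

*Proof.* The number $s$ is finite. Put $m(r)=r^{-s}[z]_r$ and fix $\varepsilon>0$. Then $r^\varepsilon m(r)\to0$ as $r\to0$, while $m(\tau)\ge\tau^{\varepsilon/2}$ for some arbitrarily small $\tau$.

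For such a $\tau$, let $r_*$ maximize $m(r)e^{-\varepsilon|\log(r/\tau)|}$ over $(0,1]$. The maximum is at least $\tau^{\varepsilon/2}$. On any interval $[\delta,1]$ the function is at most $C_\delta\tau^\varepsilon$. Hence $r_*\to0$ as $\tau\to0$. By the triangle inequality, $m(tr_*)\le e^{\varepsilon|\log t|}m(r_*)$ for $0<t\le1/r_*$.

Taking $\varepsilon=1/j$, we obtain $r_j\to0$ with
$$[z]_{tr_j}\le t^se^{|\log t|/j}\,[z]_{r_j},\qquad0<t\le1/r_j . \tag{5.1}$$
The choice $t=1/r_j$ gives $[z]_{r_j}\ge r_j^{s+1/j}[z]_1$.

By (5.1), the $z_j$ are locally bounded in $L^2$. By the hypothesis on $s$, both $\Delta z_j$ and the trace of $z_j$ tend to $0$ locally in $L^2$. Apply Lemma 6(a) on any fixed cylinder to write $z_j=h_j+y_j$, with $y_j\to0$ in $L^2$. By Lemma 6(c), the zero extensions of $h_j$ are bounded in $H^1$ on a smaller cylinder.

A diagonal subsequence therefore converges in $L^2_{\rm loc}$ to some $Z\in H^1_{\rm loc}(\mathbb R^n)$, harmonic in $K$ and zero outside. It satisfies
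$$\|Z\|_{L^2(Q_1)}=1,\qquad t^{-n/2}\|Z\|_{L^2(Q_t)}\le t^s\quad\text{for all }t>0 .$$

Expand $Z(r\,\cdot)$ in the Dirichlet eigenfunctions of $K\cap\mathbb S^{n-1}$. A coefficient belonging to $\lambda\in\Lambda(K)$ has the form $c\,r^\lambda+c'r^{2-n-\lambda}$. Since $Z\in H^1_{\rm loc}$, we have $c'=0$. The growth bound at $0$ and at $\infty$ forces $c=0$ unless $\lambda=s$. This proves the first assertion.

Now let $z=0$ on $\Gamma_1$. Lemma 6(c), rescaled, gives $\operatorname{ord}_\Gamma\partial_\nu z\ge s-1$. Suppose the inequality is strict. Then $\partial_\nu z_j\to0$ locally in $L^2$ of the boundary, so the distributional Laplacians of the zero extensions tend to $0$. Thus $Z$ is harmonic in all of $\mathbb R^n$. It vanishes on an open set, so $Z=0$, a contradiction. ∎

**Proposition 12.** *Let $(u,v)$ satisfy (2.1), and put $\gamma=\min\{\operatorname{ord}v,\ \operatorname{ord}u-1\}$. If $\gamma<\infty$, then one of the following holds.*

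*(I) $\operatorname{ord}u=\gamma+1\in\Lambda(K)$, Lemma 11 applies to $u$, and $\operatorname{ord}_\Gamma v=\gamma$.*

*(II) $\operatorname{ord}v=\gamma\in\Lambda(K)$.*

*Proof.* By (2.1), $\Delta u$ and $\Delta v$ have order at least $\gamma$. Also $\operatorname{ord}_\Gamma v=\operatorname{ord}_\Gamma\partial_\nu u$.

If $\operatorname{ord}u=\gamma+1$, then Lemma 11 applies to $u$ and gives (I).

Otherwise $\operatorname{ord}v=\gamma<\operatorname{ord}u-1$. By Lemma 6(c),
$$\operatorname{ord}_\Gamma v\ge\min\{\operatorname{ord}u-1,\ \gamma+1\}>\gamma .$$
So Lemma 11 applies to $v$ and gives (II). ∎

*Proof of Theorem 4(a).* Both $v$ and $w$ have order at least $\gamma$, so we may assume $\gamma<\infty$. In case (II), $\gamma\ge\lambda_1$.

Consider case (I). The trace of $v$ lies in $L^{2(n-1)/(n-2)}$, or in every $L^p$ with $p<\infty$ if $n=2$. Hölder's inequality gives $\gamma=\operatorname{ord}_\Gamma v\ge1-n/2$. If $v$ is bounded, then $\gamma\ge0$. Under either hypothesis of the theorem, $\gamma+1$ is therefore an element of $\Lambda(K)$ greater than $1$. Since $\Lambda(K)$ is discrete, $\gamma$ has a positive lower bound depending only on $K$. ∎

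*Proof of the estimate in Theorem 3.* First, $\liminf_{r\to0}\beta(r)>0$. Otherwise a limit of rescaled, nearly optimal hyperplanes would contain $\partial K\cap Q_1$, and $K$ would be a half-space. Theorem 1 therefore gives $\operatorname{ord}_\Gamma v>0$.

By (4.1), it suffices to prove $\gamma\ge\alpha(K)$. This is clear if $\gamma=\infty$ or if (II) holds.

In case (I) we have $\gamma>0$. By (4.1), $\sup_{\Omega_r}|\Delta u|=O(r^{\gamma-1/2})$. The blow-ups $u_j$ from Lemma 11 thus satisfy $|\Delta u_j|\le r_j^{1/2-o(1)}$ at unit scale. Apply (3.5) on the dilated domains, where its constant is uniform. It shows that the zero extensions of $u_j$ are uniformly Lipschitz in $Q_{1/2}$.

Their limit is therefore locally Lipschitz, and it is homogeneous of degree $\gamma+1>1$. Hence $\gamma+1\ge\mu$. ∎

We now verify the table. A convex cone that is not a half-space has $\lambda_1>1$, by strict domain monotonicity. It has $\mu=\lambda_1$, by (3.5) in case (G1). The first homogeneous solution in the standard octant is $x_1x_2x_3$. For a wedge of angle $\omega$, separation of variables gives
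$$\Lambda(K)=\{j\pi/\omega+l:\ j\ge1,\ l\ge0\text{ integers}\},\qquad\text{with only }l=0\text{ if }n=2. \tag{5.2}$$
If $\pi<\omega<2\pi$, the least element above $1$ is $2\pi/\omega$. It is attained by the locally Lipschitz function $r^{2\pi/\omega}\sin(2\pi\phi/\omega)$, written in polar coordinates $(r,\phi)$ around the edge. Since $2\pi/\omega-1<\pi/\omega$, we get $\alpha(K)=2\pi/\omega-1$.

## 6. Examples and optimality

Let $\Omega_R=K\cap Q_R$ and $k>0$, and take
$$q=1,\qquad\eta=1/\nu_n=-\sqrt{1+|\nabla\varphi_0|^2}.$$
These coefficients satisfy (1.1). For wedges, octants and circular cones, $\eta$ is constant when $e_n$ is the axis of symmetry.

Let $Z$ be a nonzero real homogeneous solution of degree $\lambda\in\Lambda(K)$, and put
$$z=Z\sum_{m\ge0}\frac{(-k^2|x|^2/4)^m}{m!\,(\lambda+n/2)_m},$$
where $(\cdot)_m$ is the rising factorial. In $K$ we have
$$\Delta(|x|^{2m}Z)=4m(m-1+\lambda+n/2)|x|^{2m-2}Z .$$
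Hence $\Delta z+k^2z=0$ in $K$ and $z=0$ on $\partial K$. This gives two solutions of (T).

1. The pair $(v,w)=(z,z)$ is a solution, and it has order exactly $\lambda$.
2. If $z\in H^2(\Omega_R)$, then $\partial_nz=\nu_n\partial_\nu z$ on $\Gamma_R$. So $(v,w)=(\partial_nz,\ \partial_nz+z)$ is an $H^1$ solution. We have $\partial_nZ\not\equiv0$, because $Z$ vanishes on a graph. Hence the mean of $|v|$ over $\Omega_r$ is comparable to $r^{\lambda-1}$.

*Optimality in Theorem 3.* If $\alpha(K)=\lambda_1$, use the first solution with $\lambda=\lambda_1$. Otherwise take $\lambda=\mu$ with $Z$ locally Lipschitz. Then $\partial_\nu z$ is bounded, so (3.1) holds with $g$ constant. By Proposition 8, $z$ is in $H^2$ near the origin, and we use the second solution. ∎

*Proof of Theorem 4(b).* Since the cross-section is smooth, $|D^2z|\le C|x|^{\lambda-2}$ in $\Omega_R$. This is square integrable when $\lambda>2-n/2$. Use the second solution. ∎

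## 7. Proof of Theorem 5

(a) Suppose the far-field pattern vanishes. By Rellich's lemma, $U=u^i$ outside $\Omega$. So $(v,w)=(u^i,U)$ solves (T) near the given point.

The function $v$ is real-analytic across the boundary and is not identically zero. Thus $m=\operatorname{ord}v$ is a nonnegative integer, and $\operatorname{ord}_\Gamma v\ge m\ge\gamma$. In case (I) of Proposition 12 we get $\gamma=m$ and $m+1\in\Lambda(K)$. In case (II) we get $m\in\Lambda(K)$. Both are excluded by hypothesis. The statement about irrational angles follows from (5.2).

(b) Let $\Omega^1,\Omega^2$ be the scatterers, $C_1,C_2$ their closed convex hulls, and $U_1,U_2$ the total fields. Suppose $C_1\ne C_2$. After relabelling, the polytope $C_0=\operatorname{conv}(C_1\cup C_2)$ has a vertex $x_0\notin C_1$, and $x_0\in\partial\Omega^2$. By Rellich's lemma and analyticity, $U_1=U_2$ outside $C_0$.

Take a coordinate cylinder $Q$ for $\Omega^2$ at $x_0$ that is disjoint from $C_1$. The set $Q\setminus\overline{\Omega^2}$ is connected and meets the complement of $C_0$, so $U_1=U_2$ on it. Hence $(v,w)=(U_1,U_2)$ solves (T) in $Q\cap\Omega^2$.

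We claim that the skeleton $S$ of $\Omega^2$ contains a segment $I\subset Q$. Since $S$ is a finite union of convex polytopes, $S\cap Q$ would otherwise be finite. Now $\nabla\varphi$ is locally constant off the projection of $S\cap Q$. A ball in $\mathbb R^{n-1}$ minus a finite set is connected, because $n\ge3$. So $\varphi$ would be affine near $x_0$, which is impossible at an extreme point of $C_0$.

By Theorem 1 and (4.2), $U_1=0$ on $I$. We finish with the half-line argument familiar from sound-soft obstacles (see [1]). Since $C_1$ is convex and disjoint from $I$, some half-line containing $I$ avoids $C_1$. By analyticity, $U_1$ vanishes on this half-line. But $|U_1|\to1$ at infinity, because the incident field is a plane wave. This is a contradiction. ∎

**Remark.** The arithmetic condition in (a) cannot simply be omitted. Take $\Omega=(0,\pi)^2$, $k^2=2$ and $q=1$. Let $\eta=-1$ on the two sides through the origin and $\eta=1$ on the other two. For $u^i=\sin(x_1+x_2)$, the total field is $U=u^i+1_\Omega\sin x_1\sin x_2$, so this wave does not scatter. In particular, [9, Theorem 5.1] needs the assumption that $u^i$ is nonzero at the corner, which its proof uses.
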